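\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Kulikov models over higher-dimensional bases]{On Kulikov models over bases \\ of higher dimension}
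\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorem of Kulikov and Persson--Pinkham does not extend to bases of dimension two. A general net of quartic surfaces has no semistable model with relatively trivial canonical bundle after any alteration of the base, and neither does the universal K3 surface of any degree. The obstruction is a Hodge index inequality for a cycle with coefficients in the vanishing cohomology. It also shows that a family of surfaces with Du Val singularities need not have a simultaneous resolution after any proper surjective base change. In the positive direction, we prove that after an alteration Kulikov models exist locally on the base, and globally if Du Val singularities are allowed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study Kulikov models for families of K3 surfaces that depend on several parameters. We show that such a family need not have a Kulikov model, however its base is altered. The difficulty does not lie at the boundary of the moduli space. It comes from Du Val singularities, which can be resolved simultaneously near each point of a finite cover of the base, but not in a globally consistent way. We also prove that nothing else goes wrong. We begin by describing the problem and our three main results.

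\subsection{Kulikov models}

The theorem of Kulikov \cite{Ku} and Persson--Pinkham \cite{PP} says that a projective family of K3 surfaces over a curve acquires, after a finite base change, a semistable model whose canonical bundle is trivial along the fibers. In general this model is not a scheme, but only an algebraic space or a complex manifold.

Semistable reduction itself is available over bases of any dimension. Abramovich and Karu \cite{AK} identified the correct local models, which are products of one-parameter semistable degenerations, and conjectured that every family can be brought to this form after an alteration of the base. This was proved by Karu \cite{Ka} for families of surfaces and threefolds, and by Adiprasito, Liu and Temkin \cite{ALT} in general.

Following Engel \cite{En}, we call a semistable morphism with relatively trivial canonical bundle a \emph{Kulikov model}, whatever the dimension of the base. Engel constructs such models by smoothing their central fibers, and describes their combinatorics. This leaves the existence problem: does a given family of K3 surfaces have a Kulikov model after an alteration of its base? As far as we know this was open in every dimension greater than one. Our main result is that the answer is no, even if the total space is allowed to be an arbitrary complex manifold.

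Let $\cF_{2d}$ be the moduli stack of K3 surfaces with Du Val singularities and a primitive ample class of degree $2d$.

\begin{mainthm}[Theorem \ref{thm:kulikov}]\label{A}
A general net of quartic surfaces in $\bP^3$ has no Kulikov model over any alteration of its base $\bP^2$. For every $d\geq 1$, the universal family over $\cF_{2d}$ has no Kulikov model over any smooth variety that is proper and surjective over $\cF_{2d}$.
\end{mainthm}

In particular no choice of level structure, compactification and further alteration of the moduli space carries a universal Kulikov family. Passing to the cone over the net gives a counterexample over a three-dimensional germ as well.

Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} proved that a projective one-parameter degeneration of hyperk\"ahler manifolds with finite monodromy on $H^2$ can be made smooth, by a base change and a bimeromorphic modification. Our argument shows that this also fails over surfaces, for fibers of every even dimension (Corollary \ref{cor:hk}).

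\subsection{Simultaneous resolutions}

By work of Brieskorn and Grothendieck \cite{Br,Sl}, a deformation of a Du Val singularity has a simultaneous resolution after a finite base change. Artin \cite{Ar} showed that the simultaneous resolutions of a family are parametrized by an algebraic space which is bijective over the base, but is not separated. The lack of separatedness reflects the choice of a Weyl chamber at each singular point, see also \cite{BR}. For a generically smooth family over a curve these choices are independent of each other, so there is a global simultaneous resolution over a finite cover. Over a surface the choices interact.

\begin{mainthm}[Theorem \ref{thm:nets}]\label{B}
Let $X\to\bP^2$ be a general net of surfaces of degree $e\geq 4$ in $\bP^3$. There is no proper surjective morphism $M\to\bP^2$ such that $X\times_{\bP^2}M\to M$ has a simultaneous resolution.
\end{mainthm}

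Let us describe the proof. The discriminant $\Delta$ of the net is a curve with $\delta$ nodes and $\kappa$ cusps. On a finite cover of the base it splits into smooth curves $H_j$, and along each of them there is a vanishing cycle $\pm\alpha_j$. A smooth model singles out one of the two signs, the effective one. Thus it determines a cycle $\sum_j H_j\otimes\alpha_j$ with coefficients in the vanishing cohomology. The square of this cycle can be computed locally. Every point over a cusp contributes positively, because three effective classes cannot add up to zero. On the other hand, the Hodge--Riemann relations force the square to be non-positive. Both steps can be carried out on an arbitrary alteration, and the outcome is the necessary condition
\begin{equation}\label{eq:main}
3\Delta^2\leq 6\delta+10\kappa .
\end{equation}

\begin{example}
The discriminant of a general net of quartics has degree $108$, with $4860$ nodes and $540$ cusps. The two sides of \eqref{eq:main} are $34992$ and $34560$, so the inequality fails.
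\end{example}

The use of the Hodge index theorem on covers to bound the self-intersection of a curve with nodes and cusps goes back to Nori \cite{No}. Cycles with coefficients in local systems on orthogonal modular varieties were studied by Funke and Millson \cite{FM}.

\subsection{Local existence}

Our last result shows that Du Val singularities are the only obstacle.

\begin{mainthm}[Theorem \ref{thm:local}]\label{C}
After an alteration of the base, every projective family of K3 or abelian surfaces has a flat projective model with relatively trivial canonical bundle, which is semistable except at Du Val singularities of the fibers. Near every point of the new base these singularities can be resolved simultaneously, and the result is a Kulikov model.
\end{mainthm}

Here we follow the known construction of one-parameter Kulikov models through the minimal model program, for which see Fujino \cite{Fu}, Maulik \cite{Mau} and Odaka \cite[Appendix]{Od}. What has to be supplied is an analysis of the singularities of the minimal model over a base of arbitrary dimension.

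\subsection{Future directions}

We do not know whether \eqref{eq:main} is sufficient for the existence of a simultaneous resolution after an alteration. Our obstruction needs a complete surface in the base, or in a modification of it, so it says nothing about affine surfaces or two-dimensional germs. It would also be interesting to know whether Theorem \ref{A} holds in positive characteristic.

\subsection*{Notations and conventions}

We work over $\bC$. Varieties are integral and separated, and an \emph{alteration} is a proper, surjective, generically finite morphism of varieties. Neighborhoods and local systems refer to the classical topology unless we say otherwise. Total spaces of Kulikov models and of simultaneous resolutions are only required to be complex analytic, so our non-existence statements apply to algebraic spaces too. Integral cohomology is taken modulo torsion, and we identify $H_2$ and $H^2$ of a smooth compact surface. We will use Minkowski's lemma: an automorphism of finite order of a lattice which is trivial modulo $3$ is the identity.

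\section{Preliminaries}

\subsection{Semistable morphisms}

Let $B$ be a complex manifold of dimension $n$. A holomorphic map $g\colon Y\to B$ is \emph{semistable} at $y\in Y$ if $Y$ is smooth at $y$, and there are coordinates centered at $y$ and $g(y)$ in which
\begin{equation}\label{eq:ss}
g^*t_i=\prod_{j\in J_i}x_j \qquad (i=1,\dots,n)
\end{equation}
for disjoint non-empty sets $J_1,\dots,J_n$. This is an open condition on $y$.

\begin{definition}
Let $B$ be a smooth variety, and let $X$ be a smooth family of K3 or abelian surfaces over a dense Zariski open subset of $B$. A \emph{Kulikov model} of $X$ over $B$ is a proper semistable map $g\colon Y\to B$ such that $\omega_{Y/B}$ is trivial locally over $B$, and $Y$ is isomorphic to $X$ over a dense Zariski open subset of $B$.
\end{definition}

We need semistable reduction only in Section \ref{sec:local}, in the following form.

\begin{theorem}[{\cite[Section 4]{ALT}}]\label{thm:alt}
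Let $X\to B$ be a projective morphism of varieties with smooth, geometrically connected generic fiber. There are a projective alteration $B'\to B$ with $B'$ smooth, a projective morphism $g\colon Y\to B'$ whose generic fiber is the base change of that of $X$, and a simple normal crossings divisor $\partial B'\subset B'$, with the following properties. The divisor $g^{-1}(\partial B')$ has simple normal crossings. At every point $g$ has the form \eqref{eq:ss}, in coordinates such that $\partial B'=\{t_1\cdots t_l=0\}$ and $|J_i|=1$ for $i>l$.
\end{theorem}

\subsection{Du Val singularities}\label{sec:duval}

Let $X\to B$ be a flat family of surfaces with at most Du Val singularities. A \emph{simultaneous resolution} is a proper holomorphic map $\rho\colon Y\to X$ such that $Y\to B$ is smooth, and $Y_b\to X_b$ is the minimal resolution for every $b$. Simultaneous resolutions are preserved by base change.

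A Du Val singularity has an associated root system, with Weyl group $W$ and reflection representation $\fh$. We recall three facts from \cite{Br,Sl}.
\begin{itemize}
\item The base of the miniversal deformation is the germ of $\fh/W$ at the origin, and the discriminant is the image of the mirrors.
\item The \emph{Milnor lattice}, that is, $H_2$ of the Milnor fiber, is the negative definite root lattice. The monodromy acts on it through $W$, and is the monodromy of the cover $\fh\to\fh/W$. The vanishing cycle along a mirror is the corresponding root, up to sign.
\item The pullback of the miniversal deformation to $\fh$ has a simultaneous resolution.
\end{itemize}

\begin{lemma}\label{lem:effective}
Let $\rho\colon Y\to X$ be a simultaneous resolution of a proper, generically smooth family over a manifold $S$. Let $\alpha\in H^2(Y_s,\bZ)$ be the parallel transport of a root in the Milnor lattice of a singular point $x\in X_s$. Then $\alpha$ or $-\alpha$ is the class of an effective divisor.
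\end{lemma}

\begin{proof}
The root is represented by a cycle in a smooth fiber, lying in an arbitrarily small neighborhood of $x$. Since $\rho$ is proper, the preimage of this cycle lies in a neighborhood of $\rho^{-1}(x)$ that retracts onto $\rho^{-1}(x)$. So $\alpha$ is an integral combination of the exceptional curves over $x$. These are the simple roots of an ADE lattice and $\alpha^2=-2$, so $\alpha$ is a positive or a negative root.
\end{proof}

\subsection{Cycles with coefficients}

Let $S$ be a smooth projective surface, and let $(\bV,Q)$ be a polarized rational variation of Hodge structure of weight $0$ on all of $S$. Our convention is that $(-1)^pQ(v,\bar v)>0$ for non-zero $v\in\bV^{p,-p}$. Cup product and $Q$ give a perfect pairing $\langle\,,\rangle$ on $H^2(S,\bV)$.

Let $D$ be a divisor on $S$, and let $\alpha$ be a flat section of $\bV$ over its support $|D|$. Multiplying $\alpha$ by the class of $D$ in $H^2_{|D|}(S,\bQ)$ and forgetting supports, we obtain a class $[D]\otimes\alpha\in H^2(S,\bV)$. For two such classes we have
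\begin{equation}\label{eq:pairing}
\big\langle [D]\otimes\alpha,\,[D']\otimes\alpha'\big\rangle=\sum_C Q(\alpha,\alpha')_C\,(D\cdot D')_C .
\end{equation}
Here $C$ runs over the connected components of $|D|\cap|D'|$, the number $Q(\alpha,\alpha')_C$ is the constant value of $Q(\alpha,\alpha')$ on $C$, and $(D\cdot D')_C$ is the degree of the component of $[D]\cup[D']$ in $H^4_C(S,\bQ)$.

\begin{proposition}\label{prop:index}
Assume that $H^0(S,\bV)=0$. Let $z=\sum_j[D_j]\otimes\alpha_j$, where each $\alpha_j$ is of type $(0,0)$ at every point of $|D_j|$. Then $\langle z,z\rangle\leq 0$.
\end{proposition}

\begin{proof}
We use Deligne's Hodge theory with coefficients \cite[Section 2]{Zu}. A form of type $(a,b)$ with values in $\bV^{p,-p}$ is said to have total type $(a+p,b-p)$. For a K\"ahler form $\theta$ on $S$, the Laplacian preserves total types and commutes with $\theta\wedge-$. In particular $H^2(S,\bV_\bC)$ is graded by total type, and $\langle\,,\rangle$ pairs type $(r,2-r)$ with type $(2-r,r)$.

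Let $u$ be harmonic of total type $(r,2-r)$. Then $\langle z,u\rangle$ is a linear combination of integrals of $Q(\alpha_j,u)$ over normalizations of curves. The integrands are scalar forms of type $(r,2-r)$, so they vanish unless $r=1$. Hence $z$ has total type $(1,1)$. Its harmonic representative is a real form
$$\eta=\eta^{2,0}+\eta^{1,1}+\eta^{0,2},$$
whose terms take values in $\bV^{-1,1}$, $\bV^{0,0}$ and $\bV^{1,-1}$ respectively.

By duality $H^4(S,\bV)=0$. Thus the harmonic form $\theta\wedge\eta$ vanishes, and $\eta^{1,1}$ is primitive at every point. Now $\langle z,z\rangle$ is the sum of the three integrals $\int_S Q(\eta^{a,b}\wedge\overline{\eta^{a,b}})$. The wedge product is negative definite on primitive $(1,1)$-forms, and $Q$ is positive on $\bV^{0,0}$. The wedge product is positive definite on forms of type $(2,0)$ and $(0,2)$, and $Q$ is negative on $\bV^{\mp1,\pm1}$. So all three integrals are non-positive.
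\end{proof}

\section{Setup and the main inequality}\label{sec:setup}

In this section we describe the families that we will work with, attach to them an arrangement of curves labelled by roots, and prove \eqref{eq:main}.

\begin{definition}
A flat projective family of surfaces $f\colon X\to B$ over a smooth projective surface is \emph{ordinary} if
\begin{itemize}
\item the singularities of each singular fiber are of type $A_1$, $2A_1$ or $A_2$, and
\item for every $b\in B$, the map from the germ $(B,b)$ to the product of the miniversal deformation spaces of the singular points of $X_b$ is a submersion.
\end{itemize}
\end{definition}

The local models are $xy+z^2=t_1$ and $xy+z^3+t_1z+t_2=0$. They show that the critical locus $\Gamma\subset X$ is a smooth curve, which is the normalization of the discriminant $\Delta\subset B$. The singularities of $\Delta$ are $\delta$ nodes and $\kappa$ cusps, corresponding to the fibers of type $2A_1$ and $A_2$.

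\begin{assumption}\label{ass}
The family $f$ is ordinary. Over $B\setminus\Delta$ we are given a rational sub-variation of Hodge structure $\bV$ of the primitive part of $R^2f_*\bQ$, which contains all vanishing cycles, and in which no non-zero vector has finite orbit under monodromy.
\end{assumption}

We twist $\bV$ to weight $0$ and let $Q$ be minus the intersection form. Then $Q$ is a polarization, and $Q(\alpha,\alpha)=2$ for a vanishing cycle $\alpha$.

\subsection{The arrangement of mirrors}

Let $\pi\colon B_0\to B$ be the normalization of $B$ in the Galois cover of $B\setminus\Delta$ given by the kernel of the monodromy on $R^2f_*\bZ\otimes\bZ/3$. Let $N$ be its degree, and let $H=\sum_jH_j$ be the reduced preimage of $\Delta$, written as the sum of its irreducible components.

\begin{lemma}\label{lem:cover}
Under Assumption \ref{ass} the following hold.
\begin{enumerate}
\item The surface $B_0$ is smooth and $\pi^*\Delta=2H$. The singularities of $H$ are $N\delta/4$ nodes and $N\kappa/6$ ordinary triple points.
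\item The pullbacks of $R^2f_*\bZ$ and $(\bV,Q)$ extend to a variation of Hodge structure $\bL$ and a polarized variation $(\bV,Q)$ on $B_0$.
\item Each $H_j$ is smooth, and the vanishing cycle along it is $\pm\alpha_j$ for a flat section $\alpha_j$ of $\bV|_{H_j}$, which is everywhere of type $(0,0)$.
\item At a node of $H$ the two classes $\alpha_j$ are orthogonal. At a triple point the six classes $\pm\alpha_j$ form a root system of type $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By versality and the Picard--Lefschetz formula, the local monodromy group at $b\in\Delta$ is the product of the Weyl groups of the singular points of $X_b$. It is $\bZ/2$, $(\bZ/2)^2$ or $S_3$, and by Minkowski's lemma it acts faithfully modulo $3$. Thus $\pi$ is locally the pullback of the product of the covers $\fh\to\fh/W$, and $H$ is locally the arrangement of mirrors. This gives (1), and (4) will follow once the $\alpha_j$ are defined.

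It also follows that $X\times_BB_0$ has a simultaneous resolution locally on $B_0$. Its second cohomology extends the pullback of $R^2f_*\bZ$. Such extensions are unique, so they glue to $\bL$. The local system $\bV$ extends inside $\bL_\bQ$, and is a sub-Hodge structure at every point by continuity. It is orthogonal to the pullback of the ample class, which has positive square, so $Q$ polarizes it by the Hodge index theorem. This proves (2).

The local system $\bL/3\bL$ is constant. Each local branch of $H$ carries a pair of roots $\pm\alpha$, and their reductions modulo $3$ are constant along the normalization of $H_j$. Since $Q(\alpha,\alpha)=2$ we have $\alpha\not\equiv-\alpha$ modulo $3$, so choosing one of the two reductions defines $\alpha_j$ on that normalization. If $\alpha$ and $\beta$ belong to distinct branches through a point, then $Q(\alpha\pm\beta,\alpha\pm\beta)\in\{2,4,6\}$ is not divisible by $9$. Hence $\alpha\not\equiv\pm\beta$, and the branches lie on different components. So $H_j$ is smooth. Finally $\alpha_j$ has type $(0,0)$ by Lemma \ref{lem:effective}, applied to the local resolutions.
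\end{proof}

\begin{definition}
Let $q\colon S\to B_0$ be a surjective morphism from a smooth projective surface. A \emph{signing} over $S$ is a collection of locally constant functions $\epsilon_j\colon q^{-1}(H_j)\to\{\pm1\}$ such that
$$\epsilon_i(s)\alpha_i+\epsilon_j(s)\alpha_j+\epsilon_k(s)\alpha_k\neq0$$
whenever $q(s)$ lies on three distinct curves $H_i,H_j,H_k$.
\end{definition}

Signings arise from smooth families as follows. Only the fibers, and not the total space, are required to be K\"ahler.

\begin{lemma}\label{lem:signing}
Let $q\colon S\to B_0$ be as above, and let $g\colon Y\to S$ be a smooth proper holomorphic map with K\"ahler fibers. Suppose given a flat symmetric pairing on $R^2g_*\bR$ and a map of local systems $\iota\colon q^*\bV\to R^2g_*\bR$. Assume that for all $j$ and all $s\in q^{-1}(H_j)$, the class $\iota(\alpha_j)$ is orthogonal to no K\"ahler class on $Y_s$. Then there is a signing over $S$.
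\end{lemma}

\begin{proof}
Let $\epsilon_j(s)$ be the sign of the pairing of $\iota(\alpha_j)$ with a K\"ahler class on $Y_s$. The K\"ahler cone is convex, so this does not depend on the class. A K\"ahler metric on $Y_s$ extends to a continuous family of K\"ahler metrics on the nearby fibers \cite{KS}, so $\epsilon_j$ is locally constant. Over a triple point the three classes $\epsilon_j(s)\iota(\alpha_j)$ pair positively with the same K\"ahler class, so their sum is not zero.
\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{thm:inequality}
Under Assumption \ref{ass}, if there is a signing over some $S$, then $3\Delta^2\leq6\delta+10\kappa$.
\end{theorem}

\begin{proof}
Let $m$ be the degree of $q\colon S\to B_0$. The section $\epsilon_j\alpha_j$ is flat over $q^{-1}(H_j)$, so we can form the class
$$z=\sum_j\,[q^*H_j]\otimes\epsilon_j\alpha_j\ \in\ H^2(S,q^*\bV).$$
The fundamental group of $S\setminus q^{-1}(H)$ maps onto a subgroup of finite index in $\pi_1(B\setminus\Delta)$. Thus $H^0(S,q^*\bV)=0$, and Proposition \ref{prop:index} gives $\langle z,z\rangle\leq0$.

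We now compute $\langle z,z\rangle$ using \eqref{eq:pairing}. The square of the $j$-th summand of $z$ is $2(q^*H_j)^2=2mH_j^2$. The mixed terms are supported over the singular points $p$ of $H$. For a connected component $C$ of $q^{-1}(p)$, let $m_C$ be the degree of the part of $q^*[p]$ supported on $C$, so that $\sum_Cm_C=m$. Any two branches $H_j$ and $H_k$ through $p$ are transverse, and therefore $(q^*H_j\cdot q^*H_k)_C=m_C$. So the contribution of $C$ is
$$m_C\sum_{j\neq k}Q(\epsilon_j\alpha_j,\epsilon_k\alpha_k),$$
where the sum is over ordered pairs of branches through $p$.

If $p$ is a node, this is zero. If $p$ is a triple point, the three classes $\epsilon_j\alpha_j$ have the form $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$ for simple roots $\alpha,\beta$. Their sum $v$ is either zero or twice a root, and the first case is excluded by the definition of a signing. Hence
$$\sum_{j\neq k}Q(\epsilon_j\alpha_j,\epsilon_k\alpha_k)=Q(v,v)-6=2 .$$
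Every triple point therefore contributes $2m$, and
$$\langle z,z\rangle=2m\Big(\sum_jH_j^2+\frac{N\kappa}{6}\Big).$$
On the other hand Lemma \ref{lem:cover} gives
$$\frac{N\Delta^2}{4}=H^2=\sum_jH_j^2+2\cdot\frac{N\delta}{4}+6\cdot\frac{N\kappa}{6}.$$
Eliminating $\sum_jH_j^2$, we find
$$\langle z,z\rangle=\frac{mN}{6}\,\big(3\Delta^2-6\delta-10\kappa\big),$$
and the theorem follows.
\end{proof}

\begin{remark}\label{rmk:reduction}
We will apply the theorem using two elementary observations. First, if $M\to B$ is proper and surjective, then there is a smooth projective surface $S$ with a map to $M\times_BB_0$ that is surjective onto $B_0$. It is obtained by Chow's lemma, hyperplane sections and resolution of singularities.

Second, on a connected complex manifold, a morphism between two local systems that is given outside a proper analytic subset extends uniquely. If both local systems underlie variations of Hodge structure and the morphism respects them, then so does the extension, by continuity.
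\end{remark}

\section{Nets of surfaces}\label{sec:nets}

In this section we exhibit families that violate \eqref{eq:main}. For families of hypersurfaces, the difference between its two sides has a simple expression.

\begin{lemma}\label{lem:numbers}
Let $f\colon X\to B$ be ordinary. Suppose that a Zariski neighborhood of $\Gamma$ in $X$ is a hypersurface in a variety $P$ which is smooth over $B$ of relative dimension three. Then
$$3\Delta^2-6\delta-10\kappa=-2K_{P/B}\cdot\Gamma .$$
\end{lemma}

\begin{proof}
Write $K=K_{P/B}$, and let $L$ be the class of the hypersurface. By the local models, $\Gamma$ is the zero scheme of the relative $1$-jet of its equation. This is a section of a bundle of rank four with determinant $4L+K$. By adjunction
$$\nu:=\deg K_\Gamma-K_B\cdot\Delta=(4L+2K)\cdot\Gamma .$$
Along $\Gamma$, the determinant of the relative Hessian is a section of $3L+2K$. It vanishes exactly at the $A_2$ points, to order one, so $\kappa=(3L+2K)\cdot\Gamma$. The genus formula for $\Delta$ reads $\Delta^2=\nu+2\delta+2\kappa$. Hence $3\Delta^2-6\delta-10\kappa=3\nu-4\kappa=-2K\cdot\Gamma$.
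\end{proof}

\subsection{Three nets}

We consider the following families over $B=\bP^2$.
\begin{itemize}
\item[(N1)] Surfaces $F=0$ of degree $e\geq4$ in $\bP^3$, where the coefficients of $F$ are general linear forms on $B$.
\item[(N2)] Double planes $y^2=F$, where $F$ is a ternary sextic whose coefficients are general quadratic forms on $B$.
\item[(N3)] Weierstrass models $y^2=x^3+a(u)x+b(u)$ over $\bP^1$, where $a$ and $b$ are binary forms of degrees $8$ and $12$, whose coefficients are general forms on $B$ of degrees $4$ and $6$ respectively.
\end{itemize}
The fibers are K3 surfaces in (N2), in (N3), and in (N1) for $e=4$. Let $t$ be the hyperplane class of $B$, and let $h$ be that of $\bP^3$, $\bP^2$ or $\bP^1$ respectively. Then $X$ is a hypersurface in the following variety $P$. In case (N3) we first remove the section at infinity, along which $f$ is smooth.
$$
\begin{array}{c|l|c|c}
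 & P & -K_{P/B} & \omega_{X/B}\\ \hline
\text{(N1)} & \bP^3\times B & 4h & (e-4)h+t\\
\text{(N2)} & \cO(3h+t)\text{ over }\bP^2\times B & 6h+t & t\\
\text{(N3)} & \cO(4h+2t)\oplus\cO(6h+3t)\text{ over }\bP^1\times B & 12h+5t & t
\end{array}
$$

\begin{lemma}\label{lem:ordinary}
The three families are ordinary.
\end{lemma}

\begin{proof}
Let $E$ be the vector space of forms $F$, or of pairs $(a,b)$. We will show that outside a subset of codimension at least three in $E$ the singular surfaces are of type $A_1$, $2A_1$ or $A_2$, and that $E$ is versal for their singularities. This suffices. Indeed, each net is a general section of a globally generated vector bundle on $B$ with fiber $E$. It therefore misses the bad subset and is transverse to the three strata.

In cases (N1) and (N2) the singularities are those of the hypersurface $F=0$ in $\bP^r$, with $r=3$ or $2$. Forms of degree $e$ realize arbitrary jets of orders $k_1,\dots,k_s$ at $s$ distinct points as soon as $\sum(k_i+1)\leq e+1$. It takes $r+1$ conditions to be singular at a given point. Among singular jets, those that are not $A_1$ have codimension one and are detected by the $2$-jet. Those that are neither $A_1$ nor $A_2$ have codimension two and are detected by the $3$-jet. Letting the points vary, we find codimension at least three for each of the following:
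\begin{itemize}
\item a singular point that is neither $A_1$ nor $A_2$;
\item two singular points, one of which is not $A_1$;
\item three singular points.
\end{itemize}
The bound on jets covers every case except three points on a quartic. If these points are not collinear, we take them to be coordinate points and see that the $12$ conditions are independent. If they are collinear, then $F$ vanishes on the line and its two normal derivatives vanish at the three points. These are $5+6$ conditions, and collinear triples have $7$ parameters, so the codimension is at least four. Versality holds because the Tjurina algebras of $A_1$ and $A_2$ are quotients of the algebra of $1$-jets, and $E$ realizes all $1$-jets at two points.

In case (N3), distinct singular points lie over distinct points of $\bP^1$, since a cubic has at most one multiple root. The surface is singular at $(u,x,y)=(u_0,x_0,0)$ if and only if
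$$a(u_0)=-3x_0^2,\qquad b(u_0)=2x_0^3,\qquad a'(u_0)x_0+b'(u_0)=0 .$$
These are three conditions on $(a,b)$, and the point has two parameters. Setting $v=u-u_0$ and $w=x-x_0$, the equation becomes
$$y^2=w^3+3x_0w^2+(a_1v+a_2v^2+\cdots)w+c_2v^2+c_3v^3+\cdots .$$
This is $A_1$ unless $a_1^2=12x_0c_2$. The latter equation defines an irreducible hypersurface. Its general point is $A_2$, as one sees by taking $a_1=c_2=0$ and $x_0c_3\neq0$. Since $a$ and $b$ have degrees $8$ and $12$, the conditions to be singular are independent at three points, and at two singular points the coefficients $a_1,a_2,c_2,c_3$ can be prescribed freely. So the three loci above again have codimension at least three. Finally, the variations of $ax+b$ realize all $1$-jets in $(v,w)$ at two points, which gives versality.
\end{proof}

\begin{proposition}\label{prop:nosigning}
The three families satisfy Assumption \ref{ass}, and none of them has a signing over any $S$.
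\end{proposition}

\begin{proof}
We first note that $\Gamma$ is non-empty and connected. In cases (N1) and (N2) it is the complete intersection in $\bP^r\times B$ of the $r+1$ partial derivatives of $F$, which are ample divisors. In case (N3), let $T$ be the triple cover of $\bP^1\times B$ given by $G=x^3+ax+b=0$. It is Cohen--Macaulay, and $H^0(\cO_T)=\bC$. The curve $\Gamma$ is cut out in $T$ by $\partial G/\partial x$ and then by $\partial G/\partial u$, which have the ample classes $8h+4t$ and $10h+6t$. An ample divisor on a connected projective Cohen--Macaulay scheme of dimension at least two is connected, so the claim follows. In particular $\Delta$ is irreducible.

Let $\bV$ be the span of the vanishing cycles. The group $\pi_1(\bP^2\setminus\Delta)$ is generated by meridians, so $\bV^\perp$ is the invariant part of $R^2f_*\bQ$. This is a sub-variation of Hodge structure \cite{De} and contains the ample class. Hence $\bV$ is a sub-variation of the primitive part, and $\bV\cap\bV^\perp=0$.

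Since $\Delta$ is irreducible, the vanishing cycles are conjugate up to sign. A non-zero subrepresentation of $\bV$ pairs non-trivially with one of them. By the Picard--Lefschetz formula it contains that one, and hence all of them. So $\bV$ is irreducible.

Suppose that a non-zero vector of $\bV$ had finite orbit. Then the monodromy of $\bV$, and so that of $\bL$, would be finite. By the theorem of the fixed part, the Hodge bundle $F^2\bL=\pi^*f_*\omega_{X/B}$ would be trivial on a finite cover of $B_0$. But the table shows that $f_*\omega_{X/B}$ is a non-zero direct sum of copies of $\cO(1)$. This proves Assumption \ref{ass}.

It remains to check that $-K_{P/B}\cdot\Gamma>0$, by Theorem \ref{thm:inequality} and Lemma \ref{lem:numbers}. In case (N1) this number is
$$4h\cdot\big((e-1)h+t\big)^4=24(e-1)^2 .$$
In the other two cases $\Gamma$ is finite over $\bP^2\times B$ or $\bP^1\times B$, and $-K_{P/B}$ is the pullback of an ample class.
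\end{proof}

\begin{remark}
For a net of cubic surfaces the number $-K_{P/B}\cdot\Gamma$ is positive as well. There, however, $\bV$ becomes constant on a finite cover, and the signs of a general linear form on $\bV$ define a signing. So the hypothesis on monodromy cannot be removed from Theorem \ref{thm:inequality}.
\end{remark}

\subsection{Simultaneous resolutions}

We can now prove Theorem \ref{B}.

\begin{theorem}\label{thm:nets}
Let $X\to\bP^2$ be one of the three families, and let $M\to\bP^2$ be proper and surjective. Then $X\times_{\bP^2}M\to M$ has no simultaneous resolution.
\end{theorem}

\begin{proof}
Suppose that it has one. By Remark \ref{rmk:reduction} we can pull it back to a smooth projective surface $S$ with a surjection $q\colon S\to B_0$. We obtain a smooth proper map $g\colon Y\to S$ with projective fibers. It agrees with the pullback of $X$ away from the discriminant, so $R^2g_*\bZ\cong q^*\bL$. By Lemma \ref{lem:effective}, one of $\pm\alpha_j$ is effective on each fiber over $q^{-1}(H_j)$. Thus $\alpha_j$ is orthogonal to no K\"ahler class. Lemma \ref{lem:signing} gives a signing, which contradicts Proposition \ref{prop:nosigning}.
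\end{proof}

\section{K3 surfaces and hyperk\"ahler manifolds}

A Kulikov model is not required to map to the family that we started from, so Theorem \ref{A} needs a further argument. We first show that in our situation a Kulikov model has no singular fibers.

\begin{lemma}\label{lem:smooth}
Let $M$ be a smooth variety. Let $X$ be a flat projective, generically smooth family of K3 surfaces with Du Val singularities, defined outside a closed subset of codimension at least two in $M$. Then every Kulikov model $g\colon Y\to M$ of $X$ is a smooth family of K3 surfaces.
\end{lemma}

\begin{proof}
Suppose that $g$ is not smooth. By \eqref{eq:ss} its discriminant is a divisor. Restrict both families to a small disc, with coordinate $t$, that is transverse to this divisor at a general point. They are isomorphic over the punctured disc. Let $\sigma_X$ and $\sigma_Y$ be generators of their relative dualizing sheaves. Then $\sigma_Y=\varphi(t)\sigma_X$ for a function $\varphi$ that is holomorphic on the punctured disc, and
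$$\int_{Y_t}\sigma_Y\wedge\bar\sigma_Y=|\varphi(t)|^2\int_{X_t}\sigma_X\wedge\bar\sigma_X .$$
The integral on the right has a finite non-zero limit as $t\to0$, because $X$ has a simultaneous resolution after extracting a root of $t$.

Near a singular point of $Y_0$ the family is $xy=t$ or $xyz=t$, and $\sigma_Y$ is a unit times $\frac{dx}{x}\wedge dz$ or $\frac{dx}{x}\wedge\frac{dy}{y}$. So the integral on the left tends to infinity, and is $O(\log^2|t|)$. The second property shows that $\varphi$ has a removable singularity, and this contradicts the first. Hence $g$ is smooth, and its fibers are deformations of K3 surfaces.
\end{proof}

\begin{proposition}\label{prop:filling}
Let $f\colon X\to\bP^2$ be one of the three nets of K3 surfaces of Section \ref{sec:nets}, and let $p\colon M\to\bP^2$ be proper and surjective. There is no smooth proper family of K3 surfaces $g\colon Y\to M$ such that $R^2g_*\bZ$ is Hodge isometric to $p^*R^2f_*\bZ$ over $p^{-1}(\bP^2\setminus\Delta)$.
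\end{proposition}

\begin{proof}
By Remark \ref{rmk:reduction} we may assume that $M=S$ is a smooth projective surface with a surjection $q\colon S\to B_0$, and that we have a Hodge isometry $q^*\bL\cong R^2g_*\bZ$ over all of $S$. For $s\in q^{-1}(H_j)$, the class $\alpha_j$ is then an integral $(1,1)$-class of square $-2$ on $Y_s$. By Riemann--Roch one of $\pm\alpha_j$ is effective. K3 surfaces are K\"ahler, so Lemma \ref{lem:signing} gives a signing. This contradicts Proposition \ref{prop:nosigning}.
\end{proof}

\begin{theorem}\label{thm:kulikov}
Let $F_0,F_1,F_2$ be general quartic forms in four variables, and let $M$ be a smooth variety. In each of the following cases, the indicated family has no Kulikov model over $M$.
\begin{enumerate}
\item The net $\sum a_iF_i=0$, pulled back along a proper surjective morphism $M\to\bP^2$.
\item The universal family, pulled back along a proper surjective morphism $M\to\cF_{2d}$, for any $d\geq1$.
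\item The family $\sum a_iF_i=0$, pulled back along an alteration $M\to U$, where $U$ is any Zariski neighborhood of the origin in $\bA^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $Y\to M$ is a Kulikov model. It is smooth by Lemma \ref{lem:smooth}. In case (3) the lemma applies because the rational map $M\dashrightarrow\bP^2$ is defined in codimension one. Case (1) now follows from Remark \ref{rmk:reduction} and Proposition \ref{prop:filling}.

In case (2), Remark \ref{rmk:reduction} shows that the variation of Hodge structure of $Y$ agrees with that of the universal family wherever the latter is smooth. For $d=1$, the net (N2) defines a morphism $\bP^2\to\cF_2$. For $d\geq2$ we use (N3). If $\Sigma$ is the section and $\Phi$ is the fiber of a Weierstrass model, then $\Sigma+(d+1)\Phi$ has square $2d$. It has degree $d-1$ on $\Sigma$ and degree $1$ on the fibers, which are irreducible. So it is primitive and ample, and defines a morphism $\bP^2\to\cF_{2d}$. In both cases $M\times_{\cF_{2d}}\bP^2$ is proper and surjective over $\bP^2$, and the pullback of $Y$ to it contradicts Proposition \ref{prop:filling}.

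In case (3), choose a proper birational morphism $M'\to M$ from a smooth variety that maps to the blow-up of $U$ at the origin, and hence to $\bP^2$. By Remark \ref{rmk:reduction}, the pullback of $Y$ has the variation of Hodge structure of the net over the whole preimage of $\bP^2\setminus\Delta$. The fiber of $M'$ over the origin is proper and surjects onto the exceptional plane. Restricting to this fiber, we again contradict Proposition \ref{prop:filling}.
\end{proof}

\begin{corollary}\label{cor:hk}
Let $n\geq2$, and let $X^{[n]}\to\bP^2\setminus\Delta$ be the relative Hilbert scheme of $n$ points of a general net of quartics. There is no alteration $M\to\bP^2$ carrying a smooth proper family of hyperk\"ahler manifolds that is bimeromorphic, over a dense Zariski open subset of $M$, to the pullback of $X^{[n]}$.
\end{corollary}

\begin{proof}
We may assume that $M=S$ is smooth and projective and surjects onto $B_0$. Let $g\colon Y\to S$ be such a family. The second cohomology of a K3 surface embeds in that of its Hilbert scheme, isometrically for the Beauville--Bogomolov form. Bimeromorphic maps of hyperk\"ahler manifolds induce Hodge isometries \cite{Hu}. By Remark \ref{rmk:reduction} we obtain an isometric embedding of variations of Hodge structure $\iota\colon q^*\bL\to R^2g_*\bZ$.

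On a manifold deformation equivalent to the Hilbert scheme of a K3 surface, every integral $(1,1)$-class of square $-2$ has a non-zero integer multiple which is effective \cite[Section 9]{Mar}. Such a class is orthogonal to no K\"ahler class. So Lemma \ref{lem:signing} applies, and contradicts Proposition \ref{prop:nosigning}.
\end{proof}

\section{The local case}\label{sec:local}

In this section we prove Theorem \ref{C}. The argument does not depend on Sections \ref{sec:setup}--5.

\begin{theorem}\label{thm:local}
Let $X_0\to B_1$ be a projective morphism of quasi-projective varieties whose geometric generic fiber is a K3 or abelian surface. There are a projective alteration $B\to B_1$ with $B$ smooth, and a flat projective morphism $f\colon X\to B$ whose generic fiber is the base change of that of $X_0$, such that:
\begin{enumerate}
\item $\omega_{X/B}$ is the pullback of a line bundle on $B$;
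\item at every $x\in X$, either $f$ is semistable, or $x$ is a Du Val singularity of its fiber;
\item every $b\in B$ has a neighborhood $U$ and a proper modification $\widetilde X\to f^{-1}(U)$, which resolves the Du Val points of the fibers minimally and is an isomorphism elsewhere, such that $\widetilde X\to U$ is semistable with trivial relative canonical bundle.
\end{enumerate}
\end{theorem}

\subsection{The minimal model}

After a finite cover of $B_1$, we may assume that the monodromy on $H^2$ of the smooth fibers is trivial modulo $3$. Let $g\colon Y\to B$ and $\partial B$ be given by Theorem \ref{thm:alt}, and set $n=\dim B$.

A generator of the canonical bundle of the generic fiber has a vertical divisor on $Y$. Since $g$ is flat with reduced fibers, we can write $K_Y\sim g^*A+E$, where $E$ is effective and vertical, and omits a component of $g^*D$ for every prime divisor $D\subset B$. A divisor $E$ of this kind is called very exceptional. By \cite[Theorem 1.8]{Bi}, in this situation a minimal model program over $B$ with scaling of an ample divisor terminates and contracts $E$.

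Let $f\colon X\to B$ be the result. The variety $X$ is $\bQ$-factorial and terminal, its generic fiber is that of $Y$, and $K_X\sim f^*A$. In particular $X$ is Gorenstein, and (1) holds.

Let $X^\circ\subset X$ be the open subset over which all steps of the program are isomorphisms. Its complement has codimension at least two. Fix $b\in B$. After replacing $B$ by a Zariski neighborhood of $b$, we can complete $\partial B$ to a simple normal crossings divisor $T=T_1+\dots+T_n$ with $\bigcap T_i=\{b\}$, such that $g^*T$ is reduced with simple normal crossings. A divisor whose center lies outside $X^\circ$ has strictly larger discrepancy over $X$ than over $Y$ \cite[Lemma 3.38]{KM}. It follows that $(X,f^*T)$ is dlt, and that all its log canonical centers meet $X^\circ$.

We use the following properties of dlt pairs \cite[Theorems 4.16 and 4.19]{Ko}. The log canonical centers are the irreducible components of the intersections of boundary components. An intersection of $k$ components has pure codimension $k$, and its irreducible components are disjoint and normal. By adjunction each center is again a dlt pair, whose centers are the smaller ones contained in it.

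The fiber $X_b$ is a union of intersections of $n$ components, one from each $f^*T_i$. Hence it has pure dimension two, and $f$ is flat because $X$ is Cohen--Macaulay. Thus $X_b$ is Gorenstein. It is reduced, since its generic points lie in $X^\circ$.

\subsection{The singularities of the minimal model}

We now prove (2). Let $x\in X_b$ lie on exactly $n+k$ components of $f^*T$. Their intersection near $x$ is a center of dimension $2-k$, so there are three cases.

If $k=2$, then $x$ is itself a center. So $x\in X^\circ$, and $f$ is semistable at $x$.

If $k=0$, then $X_b$ coincides with a center near $x$, so it is normal with rational singularities. Being Gorenstein, it is smooth or Du Val at $x$. In the first case $f$ is smooth at $x$.

Suppose that $k=1$. Say that $f^*T_1=D+D'$ near $x$, while the other $f^*T_i$ have one component each. Near $x$, the fiber is the union of two normal surfaces $S\subset D$ and $S'\subset D'$, meeting along a smooth curve $C$. At the general point of $C$ the map $f$ is semistable and the fiber has normal crossings.

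We claim that $X_b$ has normal crossings at $x$ too. By adjunction $(S,C)$ is plt at $x$. So it is the quotient of $(\bC^2,\{v=0\})$ by a diagonal action of some $\mu_r$ which is free away from the origin \cite[Theorem 4.15]{KM}. The reflexive sheaf $\omega_S(C)$ agrees with $\omega_{X_b}|_S$ outside finitely many points, so it is invertible. But in coordinates $(v,w)$ the group $\mu_r$ acts faithfully on $\frac{dv}{v}\wedge dw$, so $r=1$. Thus $S$ is smooth at $x$, and so is $S'$. The inclusion $\cO_{X_b}\subset\cO_S\times_{\cO_C}\cO_{S'}$ is an equality outside finitely many points. Since $X_b$ is Cohen--Macaulay, it is an equality everywhere. This proves the claim.

Let $t_i$ be an equation of $T_i$. By the Morse lemma with parameters, $X$ is given near $x$ by an equation
$$vw=\varphi(z,t),\qquad \varphi(z,0)=0,$$
in $\bC^3\times B$. Near a general point of $C$ the critical locus of $f$ has dimension $n$ and lies over $T_1$. It is contained in $\{v=w=\varphi=0\}$, so $\varphi$ vanishes on an open subset of $\{t_1=0\}$. Hence $\varphi=t_1\psi$. Moreover $\psi(z,0)$ is not identically zero, because $X$ is smooth at the general point of $C$.

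We may assume that $D=\{v=t_1=0\}$. Suppose that $\psi$ vanishes at $x$. Then $Z=\{w=\psi=0\}$ is a divisor in $X$ through $x$, and
$$Z\cap D=\{v=w=t_1=\psi=0\}$$
has codimension two in $Z$. This is impossible, since $D$ is $\bQ$-Cartier. So $\psi$ is a unit. Absorbing it into $v$ we obtain the equation $vw=t_1$, and $f$ is semistable at $x$.

\subsection{Conclusion of the proof}

It remains to prove (3). Let $x$ be a Du Val point of $X_b$. Near $x$, the family is pulled back from the miniversal deformation by a map $U\to\fh/W$, where $U$ is a small ball around $b$. Let $U^*\subset U$ be the locus of smooth fibers of $f$.

The Milnor lattice of $x$ is non-degenerate, so it embeds in $H^2$ of a nearby smooth fiber. The group $\pi_1(U^*)$ acts on its saturation through a finite group, and trivially modulo $3$. By Minkowski's lemma it acts trivially. Therefore $U^*\to\fh/W$ lifts to $\fh$. Since $\fh\to\fh/W$ is finite, the lift is locally bounded and extends to $U$. Pulling back the simultaneous resolution of Section \ref{sec:duval}, we obtain one near $x$.

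There are finitely many Du Val points on $X_b$, and we do this in disjoint neighborhoods of them. After shrinking $U$, the map $f$ is semistable outside slightly smaller neighborhoods, and the local resolutions are isomorphisms there. They therefore glue to a modification $\widetilde X\to f^{-1}(U)$, which is semistable over $U$. Its exceptional locus has codimension at least two, so its relative canonical bundle is the pullback of $\omega_{X/B}$. This is trivial over $U$, and Theorem \ref{thm:local} is proved. \qed

\end{document}
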